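\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{A short derivation of the limiting spectral distribution of
renormalized separable sample covariance matrices when $p/n\to 0$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Paul on the limiting spectral
distribution of
$$
C_n=\sqrt{\frac np}\left(\frac1n A_p^{1/2}X_nB_nX_n^*A_p^{1/2}
-\frac1n\tr(B_n)A_p\right)
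$$
in the regime $p\to\infty$, $p/n\to0$. Here $X_n$ is a $p\times n$ matrix of
independent standardized real or complex variables with bounded fourth moments.
The equations for the limiting Stieltjes transform come from one resolvent
identity, whose error terms are bounded by the variance of a quadratic form.
There is no Gaussian comparison, no Taylor or cumulant expansion, and no
truncation of the entries. The assumptions on $X_n$ and $B_n$ are weaker than
the original ones. As in the original proof, almost sure convergence is obtained
when the matrices are indexed by $p$, or when $p/\log n\to\infty$. We show that
it is false for some slowly growing $p=p(n)$, while convergence in probability
always holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the empirical spectral distribution (ESD) of the
renormalized separable sample covariance matrix
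\begin{equation}\label{eq:C}
C_n=A_p^{1/2}W_nA_p^{1/2},\qquad
W_n=\frac1{\sqrt{np}}\bigl(X_nB_nX_n^*-\tr(B_n)I_p\bigr),
\end{equation}
when $p\to\infty$ and $p/n\to0$. The $p\times n$ matrix $X_n$ has independent
entries with mean zero and variance one, and $A_p$, $B_n$ are nonrandom. We write
$M^*$, $\|M\|$ and $\|M\|_F$ for the conjugate transpose, the spectral norm and
the Frobenius norm of $M$, and $F^M$ for the ESD of a Hermitian $M$.

Bai and Yin \cite{BY} showed that the limiting spectral distribution (LSD) of
$C_n$ is the semicircle law when $A_p$ and $B_n$ are identity matrices. Pan and
Gao \cite{PanG} and Bao \cite{Bao} treated general $A_p$ with $B_n=I_n$ and real
entries, the latter by a generalized Stein equation. The limit is the one found
by Bai and Zhang \cite{BZ} for the product of a Wigner matrix and a nonnegative
definite matrix. Wang and Paul \cite[Theorem 2.1]{WP} proved the result for
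general $A_p$ and $B_n$ and for real or complex entries. They begin with Gaussian
entries, for which $A_p$ can be taken diagonal. They then truncate general
entries and apply the Lindeberg principle, which calls for bounds on third
derivatives of the resolvent. A Gaussian step followed by a comparison step also
appears in Wang, Aue and Paul \cite{WAP} for linear time series, and in Deitmar
\cite{Deitmar} for separable mixtures with $p$ comparable to $n$. The method of
moments has been applied in the present regime by Bhattacharjee and Bose
\cite{BB} and, for identity covariance, by Diaconu \cite{Diaconu}.

Our proof treats general entries directly and never diagonalizes $A_p$ or $B_n$.
We delete a row and a column from the inner matrix $W_n$, rather than from $C_n$,
and apply the resolvent identity once to $R=A_p^{1/2}(C_n-zI)^{-1}A_p^{1/2}$.
The outcome is the exact formula \eqref{eq:key}. If $A_p$ is diagonal, this
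formula reduces to the usual Schur complement formula. Otherwise it has two more
terms. Each contains a linear form in the deleted column, and is therefore small.

The surrounding ideas are known. Deleting a row and a column goes back at least
to Pastur \cite{Pastur}. Bai and Zhou \cite{BZhou} and Yaskov \cite{Yaskov}
derive the Mar\v{c}enko--Pastur law from the concentration of quadratic forms
alone, and Lemma \ref{lem:forms} plays that role here. Proposition \ref{pro:key}
is a self-consistent equation in matrix form, of the kind obtained for local laws
by Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK} through minors, and by He, Knowles
and Rosenthal \cite{HKR} through cumulant expansions. The comparison with a
deterministic resolvent and the uniqueness argument follow the pattern of
Silverstein and Bai \cite{SB}. As in \cite{WP}, we truncate $A_p$ by a rank bound
and obtain concentration from McDiarmid's inequality. That inequality and the
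continuity theorem for Stieltjes transforms are the only results that the proof
quotes. Both are stated in the Appendix.

\section{Main results}\label{sec:main}

We consider a sequence of pairs $(p,n)$, indexed by either coordinate, and take
all limits along this sequence. For $z\in\mC^+=\{z:\Im z>0\}$, let
$$
s_n(z)=\int\frac{dF^{C_n}(x)}{x-z}=\frac1p\tr(C_n-zI)^{-1}
$$
be the Stieltjes transform of $F^{C_n}$.

\begin{thm}\label{thm:main}
Assume the following.
\begin{enumerate}
\item The entries of each $X_n$ are independent, real or complex, with
$\mE X_{ij}=0$, $\mE|X_{ij}|^2=1$ and $\mE|X_{ij}|^4\le\kappa$ for a fixed
$\kappa<\infty$.
\item $p\to\infty$ and $p/n\to0$.
\item $A_p$ and $B_n$ are nonrandom Hermitian matrices of orders $p$ and $n$,
and $A_p$ is nonnegative definite.
\item $F^{A_p}$ converges weakly to a probability distribution $F^A$ other than
the point mass at zero.
\item $n^{-1}\tr(B_n^2)\to\bar b_2\in(0,\infty)$ and $pn^{-2}\tr(B_n^4)\to0$.
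\end{enumerate}
Then, for each $z\in\mC^+$, the system
\begin{equation}\label{eq:system}
s(z)=-\int\frac{dF^A(a)}{z+\bar b_2a\beta(z)},\qquad
\beta(z)=-\int\frac{a\,dF^A(a)}{z+\bar b_2a\beta(z)}
\end{equation}
has exactly one solution with $\beta(z)\in\mC^+$, and $s$ is the Stieltjes
transform of a probability distribution $F$. The ESD $F^{C_n}$ converges weakly
to $F$ almost surely whenever
\begin{equation}\label{eq:sum}
\sum e^{-cp}<\infty\quad\text{for every }c>0,
\end{equation}
the sum being over the terms of the sequence. Without \eqref{eq:sum}, the
convergence holds in probability.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 2.1]{WP} imply 1--5. There the entries are
i.i.d., with a fourth moment that is uniformly bounded (see
\cite[Section 1]{WP}). Also $\|B_n\|\le b_0$, so that
$pn^{-2}\tr(B_n^4)\le b_0^4\,p/n\to0$. We do not need $B_n$ to be nonnegative
definite or $n^{-1}\tr(B_n)$ to converge. As in \cite{WP}, no bound on $\|A_p\|$
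and no moment of $F^A$ is assumed.
\end{rem}

\begin{rem}\label{rem:as}
Condition \eqref{eq:sum} is automatic if $n=n(p)$. If $p=p(n)$, it holds as soon
as $p/\log n\to\infty$. The statement in \cite{WP} has $p=p(n)$ and no such
condition. Its proof, however, applies the Borel--Cantelli lemma to bounds of the
form $4e^{-cp}$, and so uses exactly \eqref{eq:sum}. Some condition is
unavoidable: Section \ref{sec:example} shows that almost sure convergence can
fail if $p(n)$ grows too slowly, even for Gaussian entries with $A_p=I_p$ and
$B_n=I_n$.
\end{rem}

\begin{rem}
The theorem also covers $TW_nT^*$ for any $p\times p$ matrix $T$ with
$TT^*=A_p$. By the polar decomposition, this matrix is unitarily equivalent to
$(T^*T)^{1/2}W_n(T^*T)^{1/2}$, and $T^*T$ has the same ESD as $A_p$.
\end{rem}

\begin{rem}
The proof has four steps.
\begin{enumerate}
\item We reduce to the case where $\|A_p\|$ grows slowly
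(Section \ref{sec:trunc}).
\item We show that traces of the resolvent concentrate
(Section \ref{sec:conc}).
\item We show that their expectations nearly satisfy \eqref{eq:system}
(Section \ref{sec:mean}). This is the main step. It replaces both the Gaussian
computation and the Lindeberg argument of \cite{WP}.
\item We pass to the limit (Section \ref{sec:limit}).
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $X$, $B$, $W$ and $b$ for $X_n$, $B_n$, $W_n$ and $\bar b_2$. Fix
$z\in\mC^+$ and put $v=\Im z$. The letter $K$ denotes constants that depend only
on $z$, $\kappa$ and $b$. Set
$$
\epsilon_n=p^{-1/2}+\bigl(pn^{-2}\tr(B^4)\bigr)^{1/2}
+\bigl|n^{-1}\tr(B^2)-b\bigr| .
$$
Then $\epsilon_n\to0$, and we may assume that $\epsilon_n\le1$.

For Hermitian $C,C'$ and any $H$ we have
\begin{equation}\label{eq:rank}
\bigl|\tr\bigl[\bigl((C-zI)^{-1}-(C'-zI)^{-1}\bigr)H\bigr]\bigr|
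\le\frac{2\|H\|}{v}\rank(C-C').
\end{equation}
Indeed, the difference of the resolvents has norm at most $2/v$ and equals
$(C-zI)^{-1}(C'-C)(C'-zI)^{-1}$, and $|\tr M|\le\|M\|\rank(M)$ for every $M$.

\subsection{Truncation of the spectrum of $A_p$}\label{sec:trunc}

Let $L=\epsilon_n^{-1/8}\ge1$, and let $r$ be the number of eigenvalues of $A_p$
that exceed $L$. Since $L\to\infty$ and $\{F^{A_p}\}$ is tight, $r/p\to0$.
Replace these $r$ eigenvalues by zero. This changes $F^{A_p}$ by at most $r/p$,
so assumption 4 is preserved. It changes $A_p^{1/2}$ by a matrix of rank $r$, and
hence $C_n$ by a matrix of rank at most $2r$. By \eqref{eq:rank}, it changes
$s_n(z)$ by at most $4r/(pv)$, which is nonrandom and tends to zero. We may
therefore assume that
$$
\|A_p\|\le L .
$$

\subsection{Concentration of the Stieltjes transforms}\label{sec:conc}

Define
$$
G=(A_p^{1/2}WA_p^{1/2}-zI)^{-1},\qquad R=A_p^{1/2}GA_p^{1/2},\qquad
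\beta_n=\frac1p\tr R,\qquad m_n=\mE\beta_n .
$$
Thus $s_n(z)=p^{-1}\tr G$. Since $(G-G^*)/(2i)=vGG^*$, we have $\Im m_n\ge0$.

Let $e_1,\dots,e_p$ be the standard basis of $\mC^p$ and let $x_k=X^*e_k$, so
that $x_1^*,\dots,x_p^*$ are the independent rows of $X$. Put
$$
P_k=I-e_ke_k^*,\qquad W_{(k)}=P_kWP_k,\qquad w_k=P_kWe_k .
$$
From these definitions,
\begin{equation}\label{eq:split}
W-W_{(k)}=e_ke_k^*W+w_ke_k^*,\qquad e_k^*W=W_{kk}e_k^*+w_k^* .
\end{equation}
Define $G_{(k)}$ and $R_{(k)}$ like $G$ and $R$, with $W_{(k)}$ in place of $W$.
They do not involve $x_k$. As $W-W_{(k)}$ has rank at most two, \eqref{eq:rank}
with $H=I$ and $H=A_p$ gives
\begin{equation}\label{eq:minor}
|\tr G-\tr G_{(k)}|\le 4/v,\qquad |\tr R-\tr R_{(k)}|\le 4L/v .
\end{equation}
So changing one $x_k$ changes each of $s_n(z)$ and $\beta_n/L$ by at most
$8/(pv)$. Lemma \ref{lem:mcd}, applied to real and imaginary parts, yields
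\begin{equation}\label{eq:tail}
\mP\bigl(|s_n(z)-\mE s_n(z)|>t\bigr)\le4\exp(-pv^2t^2/64),\qquad t>0,
\end{equation}
and the same bound for $\beta_n/L$. Integrating the latter over $t$, we get
\begin{equation}\label{eq:beta}
\mE|\beta_n-m_n|\le KLp^{-1/2}.
\end{equation}

\subsection{Equations for the expected Stieltjes transforms}\label{sec:mean}

The moments of the entries enter only through the following variance bound,
proved as Lemma \ref{lem:var}: for every nonrandom $n\times n$ matrix $S$,
\begin{equation}\label{eq:var}
\mE|x_i^*Sx_j-\delta_{ij}\tr S|^2\le2\kappa\|S\|_F^2,\qquad 1\le i,j\le p .
\end{equation}
The choice $S=B$ gives $\mE|W_{ij}|^2\le K/p$ for all $i,j$. In particular,
\begin{equation}\label{eq:W}
\mE|W_{kk}|\le K\epsilon_n,\qquad \mE\|We_k\|^2\le K .
\end{equation}

\begin{lemma}\label{lem:forms}
Let the $p\times p$ matrix $T$ and the vector $y\in\mC^p$ be functions of
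$\{x_j:j\ne k\}$, with $\|T\|\le1$ and $\|y\|\le1$. Then
$$
\mE\Bigl|w_k^*Tw_k-\frac bp\tr T\Bigr|\le K\epsilon_n,\qquad
\mE|w_k^*y|^2\le K\epsilon_n .
$$
\end{lemma}

\begin{proof}
The second bound follows from the first with $T=yy^*$. To prove the first we may
assume that $T=P_kTP_k$, because this replacement preserves $w_k^*Tw_k$ and
changes $\tr T$ by at most one.

Let $Y=(np)^{-1/2}XB$ and $\Sigma=YY^*$, so that
$\Sigma_{ij}=(np)^{-1}x_i^*B^2x_j$. By \eqref{eq:var} with $S=B^2$,
\begin{equation}\label{eq:Sigma}
\mE\Bigl\|\Sigma-\frac bpI\Bigr\|_F^2
\le\frac{4\kappa\tr(B^4)}{n^2}+\frac2p\Bigl|\frac{\tr(B^2)}n-b\Bigr|^2
\le\frac{K\epsilon_n^2}{p},
\qquad\text{hence}\quad \mE\|\Sigma\|_F^2\le\frac Kp .
\end{equation}
Since $w_k=P_kYx_k$, we have $w_k^*Tw_k=x_k^*Sx_k$ with
$S=(P_kY)^*T(P_kY)=Y^*TY$. This matrix does not involve $x_k$, and
$$
\tr S=\tr(T\Sigma),\qquad
\|S\|_F^2=\tr(T\Sigma T^*\Sigma)\le\|\Sigma\|_F^2 .
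$$
Apply \eqref{eq:var} conditionally on $\{x_j:j\neq k\}$, and use
$\|T\|_F\le\sqrt p$. By \eqref{eq:Sigma},
\begin{align*}
\mE\Bigl|w_k^*Tw_k-\frac bp\tr T\Bigr|
&\le\mE|x_k^*Sx_k-\tr S|
+\mE\Bigl|\tr\Bigl[T\Bigl(\Sigma-\frac bpI\Bigr)\Bigr]\Bigr|\\
&\le\bigl(2\kappa\,\mE\|\Sigma\|_F^2\bigr)^{1/2}
+\sqrt p\;\mE\Bigl\|\Sigma-\frac bpI\Bigr\|_F\le K\epsilon_n .\qedhere
\end{align*}
\end{proof}

The next proposition says that, in front of $R$, the matrix $W$ may be replaced
by the scalar $-bm_n$.

\begin{pro}\label{pro:key}
For every $k$ and every nonrandom $u\in\mC^p$,
$$
\mE\bigl|e_k^*(W+bm_nI)Ru\bigr|\le KL^2\epsilon_n^{1/2}\|u\| .
$$
\end{pro}

\begin{proof}
Let $\|u\|=1$. Multiply the resolvent identity for $G$ and $G_{(k)}$ by
$A_p^{1/2}$ on both sides. By \eqref{eq:split}, this gives
$$
R=R_{(k)}-R_{(k)}(W-W_{(k)})R
=R_{(k)}-R_{(k)}e_k\,e_k^*WR-R_{(k)}w_k\,e_k^*R .
$$
Substitute this in the last term of $e_k^*WRu=W_{kk}\,e_k^*Ru+w_k^*Ru$ to obtain
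\begin{equation}\label{eq:key}
\begin{split}
e_k^*(W+bm_nI)Ru={}&\bigl(W_{kk}+bm_n-w_k^*R_{(k)}w_k\bigr)\,e_k^*Ru\\
&+w_k^*R_{(k)}u-\bigl(w_k^*R_{(k)}e_k\bigr)\,e_k^*WRu .
\end{split}
\end{equation}
We bound the expected modulus of the three terms on the right. Note that $R$ and
$R_{(k)}$ have norm at most $L/v$.

By \eqref{eq:W}, Lemma \ref{lem:forms}, \eqref{eq:minor} and \eqref{eq:beta}, in
this order, the bracket in the first term has expected modulus at most
$$
\mE|W_{kk}|+\mE\Bigl|w_k^*R_{(k)}w_k-\frac bp\tr R_{(k)}\Bigr|
+\frac bp\,\mE|\tr R_{(k)}-\tr R|+b\,\mE|\beta_n-m_n|\le KL\epsilon_n .
$$
So the first term contributes at most $KL^2\epsilon_n$. The second contributes at
most $KL\epsilon_n^{1/2}$, by Lemma \ref{lem:forms}. By the Cauchy--Schwarz
inequality, Lemma \ref{lem:forms} and \eqref{eq:W}, the third contributes at most
\[
\bigl(\mE|w_k^*R_{(k)}e_k|^2\bigr)^{1/2}\bigl(\mE\|We_k\|^2\bigr)^{1/2}\,\frac Lv
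\le KL^2\epsilon_n^{1/2}.\qedhere
\]
\end{proof}

Now let $M=-(zI+bm_nA_p)^{-1}$. This matrix is nonrandom and commutes with
$A_p^{1/2}$. Also $\|M\|\le1/v$, because $\Im m_n\ge0$. We have
$$
G-M=M(M^{-1}-G^{-1})G=-MA_p^{1/2}(W+bm_nI)A_p^{1/2}G .
$$
Hence, for $H=I$ and for $H=A_p$,
$$
\frac1p\tr[(G-M)H]=-\frac1p\sum_{k=1}^pe_k^*(W+bm_nI)R\,(HMe_k).
$$
Since $\|HMe_k\|\le L/v$, Proposition \ref{pro:key} bounds the expected modulus
of the right side by $KL^3\epsilon_n^{1/2}=K\epsilon_n^{1/8}$. Therefore
\begin{equation}\label{eq:approx}
\mE s_n(z)=-\int\frac{dF^{A_p}(a)}{z+bam_n}+o(1),\qquad
m_n=-\int\frac{a\,dF^{A_p}(a)}{z+bam_n}+o(1).
\end{equation}

\subsection{Existence, uniqueness and convergence}\label{sec:limit}

For $a\ge0$ and $\Im m\ge0$, put $\phi_m(a)=-a/(z+bam)$. The second equation in
\eqref{eq:system} reads $\beta=\int\phi_\beta\,dF^A$. Direct computation gives
\begin{align}
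1+bm\,\phi_m(a)&=\frac z{z+bam},\qquad\text{so that}\quad
b\,|m|\,|\phi_m(a)|\le1+\frac{|z|}v,\label{eq:phi1}\\
\Im\phi_m(a)&=b\,(\Im m)\,|\phi_m(a)|^2+\frac{av}{|z+bam|^2},\label{eq:phi2}\\
\phi_m-\phi_{m'}&=b\,(m-m')\,\phi_m\phi_{m'} .\label{eq:phi3}
\end{align}

\emph{Uniqueness.} Let $\beta\in\mC^+$ be a solution. Integrating
\eqref{eq:phi2} and using $F^A((0,\infty))>0$, we find that
$b\int|\phi_\beta|^2dF^A<1$. If $\beta'\in\mC^+$ were a different solution, then
\eqref{eq:phi3} would give $b\int\phi_\beta\phi_{\beta'}\,dF^A=1$. This
contradicts the Cauchy--Schwarz inequality.

\emph{Existence.} By \eqref{eq:approx} and \eqref{eq:phi1},
$b|m_n|^2\le1+|z|/v+o(1)|m_n|$. Hence $K_0=\sup|m_n|$ is finite. By
\eqref{eq:approx} and \eqref{eq:phi2},
$$
\liminf\Im m_n\ge\lim\int\frac{av\,dF^{A_p}(a)}{(|z|+b(K_0+1)a)^2}
=\int\frac{av\,dF^A(a)}{(|z|+b(K_0+1)a)^2}>0,
$$
since the integrand is bounded and continuous. Thus every subsequential limit
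$\beta$ of $m_n$ lies in $\mC^+$. Along such a subsequence, \eqref{eq:phi1} and
\eqref{eq:phi3} show that $\phi_{m_n}$ converges uniformly on $[0,\infty)$ to the
bounded continuous function $\phi_\beta$. So \eqref{eq:approx} gives
$\beta=\int\phi_\beta\,dF^A$. A solution $\beta(z)$ therefore exists, and
$m_n\to\beta(z)$ by uniqueness.

\emph{Convergence.} Define $s(z)$ by \eqref{eq:system}. Integrate the identity in
\eqref{eq:phi1}, first against $F^{A_p}$ with $m=m_n$ and then against $F^A$ with
$m=\beta(z)$. Together with \eqref{eq:approx}, this gives
$$
\mE s_n(z)=-\frac{1+bm_n^2}z+o(1)\longrightarrow-\frac{1+b\beta(z)^2}z=s(z),
\qquad z\in\mC^+ .
$$
By \eqref{eq:phi1}, $b|\beta(iv)|^2\le2$ for all $v>0$. Hence, by dominated
convergence,
$$
-iv\,s(iv)=\int\frac{iv}{iv+ba\beta(iv)}\,dF^A(a)\longrightarrow1
\qquad(v\to\infty),
$$
the integrand having modulus at most one. Lemma \ref{lem:cont}, applied to
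$\mE F^{C_n}$, shows that $s$ is the Stieltjes transform of a probability
distribution $F$.

Assume \eqref{eq:sum}. By \eqref{eq:tail} and the Borel--Cantelli lemma, almost
surely $s_n(z)\to s(z)$ for all $z$ in a countable dense subset of $\mC^+$. Since
$|s_n'(z)|\le(\Im z)^{-2}$, the convergence extends to all of $\mC^+$. By Lemma
\ref{lem:cont}, $F^{C_n}$ converges weakly to $F$ almost surely.

In general, every subsequence has a further subsequence along which $p$ is
strictly increasing, and \eqref{eq:sum} holds along it. Hence the L\'evy distance
between $F^{C_n}$ and $F$ tends to zero in probability. This proves Theorem
\ref{thm:main}. \qed

\section{Appendix}

\subsection{Auxiliary lemmas}

The first lemma is standard. We include its proof for completeness.

\begin{lemma}\label{lem:var}
Under assumption 1 of Theorem \ref{thm:main}, inequality \eqref{eq:var} holds.
\end{lemma}

\begin{proof}
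Write $x_i=(\xi_l)$ and $x_j=(\eta_l)$. If $i\ne j$, the products
$\bar\xi_l\eta_q$ are orthonormal in $L^2$, so the left side of \eqref{eq:var}
equals $\|S\|_F^2$. If $i=j$, then
$$
x_i^*Sx_i-\tr S=\sum_lS_{ll}(|\xi_l|^2-1)
+\sum_{l<q}\bigl(S_{lq}\bar\xi_l\xi_q+S_{ql}\bar\xi_q\xi_l\bigr).
$$
The summands are orthogonal: of any two, one is centered in a variable on which
the other does not depend. Their second moments are at most $\kappa|S_{ll}|^2$
and $2|S_{lq}|^2+2|S_{ql}|^2$, respectively. Since $\kappa\ge1$, the bound
follows in both cases.
\end{proof}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $f$ be a real measurable function of independent random vectors
$x_1,\dots,x_p$. Suppose that changing any one argument changes $f$ by at most
$c$. Then $\mP(|f-\mE f|>t)\le2\exp(-2t^2/(pc^2))$ for all $t>0$.
\end{lemma}

\begin{lemma}[Geronimo and Hill \cite{GH}]\label{lem:cont}
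Suppose that the Stieltjes transforms of probability distributions $F_n$ on $\mR$
converge pointwise on $\mC^+$ to a function $s$. Then $s$ is the Stieltjes
transform of a probability distribution $F$ if and only if $iv\,s(iv)\to-1$ as
$v\to\infty$. In that case $F_n$ converges weakly to $F$.
\end{lemma}

\subsection{Failure of almost sure convergence for slowly growing $p$}
\label{sec:example}

This example supports Remark \ref{rem:as} and is not used in the proof. Take
$A_p=I_p$, $B_n=I_n$ and real $N(0,1)$ entries, so that $F$ is the semicircle law
on $[-2,2]$. The data matrices may be either independent for different $n$, or
the upper left corners of one infinite array. Write $C_{p,n}$ for the matrix
\eqref{eq:C}, and let $E_{p,n}$ be the event that all its eigenvalues exceed $3$.

Fix $p$ and let $n\to\infty$. By the central limit theorem, $C_{p,n}$ converges
in law to a Gaussian matrix with a positive density on the real symmetric
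matrices. Hence $\liminf_n\mP(E_{p,n})>0$, and so, with positive probability,
$E_{p,n}$ occurs for infinitely many $n$. This probability must be one, by
Kolmogorov's zero--one law in the first setting, and by the Hewitt--Savage law
applied to the columns in the second. We can therefore choose
$1=n_1<n_2<\cdots$ with $n_p\ge p^2$ and
$$
\mP\Bigl(\,\bigcup_{n_p\le n<n_{p+1}}E_{p,n}\Bigr)\ge1-2^{-p}.
$$
Set $p(n)=p$ for $n_p\le n<n_{p+1}$. Then $p(n)\to\infty$ and $p(n)/n\to0$. By
the Borel--Cantelli lemma, almost surely $F^{C_n}(3)=0$ for infinitely many $n$,
whereas $F$ is continuous and $F(3)=1$. Thus, almost surely, $F^{C_n}$ does not
converge weakly to $F$.

\end{document}
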